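\documentclass[aps,prd,onecolumn,amsmath,amssymb,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\epsilon}
\newcommand{\bP}{\bar{\Pi}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Sharp range of validity of the top-hat model in the relativistic spherical collapse with quintessence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the top-hat model with homogeneous quintessence is the sub-horizon limit of the fully relativistic spherical collapse, for every smooth positive potential, and we determine how far into the non-linear regime it holds. Let $\eps$ be the initial size of the over-density in Hubble radii and $\delta_m$ its central density contrast. Up to $\delta_m\sim\eps^{-4}$, the relative error of the model on the matter density is $O(\eps^2\delta_m^{1/2})$ and the quintessence density contrast is $O(\eps^2\delta_m^{1/3})$. We compute the leading coefficients of both quantities and show that neither the exponents nor the range can be improved in general. The phenomenological energy loss term of the model follows from the field equations. The model eventually fails because the back-reaction of the field destroys the uniformity of the matter core, at a stage when the quintessence contrast is still only of order $\eps^{2/3}$.
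\end{abstract}

\maketitle

\section{Introduction}

In Ref.~\cite{Rekier}, Rekier, F\"uzfa and Cordero-Carri\'on integrated the Einstein equations for a spherical dust over-density in a universe containing quintessence. For two potentials, they found that the field stays nearly homogeneous and that the centre follows the top-hat model without clustering. They attributed this to the momentum transfer of the field. In the present article, these observations are turned into a theorem valid for a general potential, and we find the density at which the top-hat description stops being correct.

Quintessence~\cite{RP,Wetterich} is the simplest dynamical alternative to a cosmological constant. Its effect on the formation of clusters is usually computed with the top-hat model~\cite{GunnGott}, under the assumption that the field remains homogeneous~\cite{WS}. This amounts to inserting an energy loss term by hand~\cite{MvdB}. The model is then followed up to infinite density in order to define a collapse time, so its accuracy at large density contrast matters.

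Several groups have examined the assumption. The closest analytical work is that of Mota, Shaw and Silk~\cite{MSS}. They used matched asymptotic expansions, without an estimate of the remainder, to express the field perturbation through the non-linear velocity of matter. Basse, Bj{\ae}lde and Wong~\cite{Basse} coupled a top-hat to a linearised dark energy fluid and found a faster collapse. They also remarked that a finite sound speed must make the top-hat non-uniform. Rajvanshi and Bagla~\cite{RB} solved the relativistic equations numerically and found agreement with the homogeneous field model to better than a percent at virialisation. Other studies address a vanishing or small sound speed~\cite{Creminelli,Gao}. Rigorous cosmological Newtonian limits are known for perfect fluids with a cosmological constant~\cite{Oliynyk,LiuOliynyk}, but they contain no scalar field and do not follow a collapse towards its singularity.

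We obtain error bounds for the full equations which remain valid while the density contrast diverges as a power of the small parameter, and we show that they are optimal. To our knowledge, these bounds, the threshold $\delta_m\sim\eps^{-4}$ and the formula for the deformation of the matter core are new. The leading field perturbation is that of Ref.~\cite{MSS}, for which we supply a proof. The technique of transporting derivatives of the field along light rays and recovering the field by radial averages goes back to Christodoulou~\cite{Christodoulou} (see also~\cite{LukOh}).

Section~\ref{sec:TH} collects the properties of the top-hat model that we need, and section~\ref{sec:F} sets up the relativistic problem. The main estimate is proved in section~\ref{sec:SF} and compared with the top-hat picture in section~\ref{sec:C}. The leading corrections are computed in section~\ref{sec:B}. We conclude in section~\ref{sec:End}.

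\section{The top-hat model}
\label{sec:TH}

Let $V$ be a smooth positive potential on an open interval. The background is a flat Friedmann universe with scale factor $a$, Hubble rate $H$, dust density $\bar\rho>0$ and field $\bar\phi$. We write $\bP=\dot{\bar\phi}$ and set $G=c=a(0)=H(0)=1$.

The initial dust density is
\begin{equation}
\rho_i=\bar\rho(0)\,[1+f(x)]~,\qquad x=r/\eps~,
\end{equation}
where $f$ is smooth, even, non-increasing for $x\ge0$ and zero for $x\ge1$, with $f_0=f(0)>0$. The \emph{core} is the largest interval $[0,x_0]$ on which $f=f_0$. A smoothed step has $x_0>0$, and $x_0=0$ is also allowed. Define
\begin{equation}
\Delta=\frac{3}{x^3}\int_0^x f(x')x'^2dx'~,\qquad M=\frac{4\pi}{3}\bar\rho(0)(1+\Delta)~,\qquad k=-x\frac{dM}{dx}\ge0~.
\end{equation}
If the field is forced to stay homogeneous, the shell labelled by $r$ has radius $R_*=rb_*$, where
\begin{equation}
\ddot b_*=-\frac{M}{b_*^2}-\lambda b_*~,\qquad \lambda=\frac{8\pi}{3}(\bP^2-\bar V)~,\qquad b_*(0)=\dot b_*(0)=1~.
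\label{eq:TH}
\end{equation}
For $\Delta=0$ the solution is $a$. A subscript $c$ refers to the core, where $\Delta=f_0$. The function $b_c$ is the inner scale factor of the top-hat model without clustering, in which the field energy is given the source~\cite{MvdB}
\begin{equation}
\Gamma=-3(H-h)\bP^2~,\qquad h=\dot b_c/b_c~.
\label{eq:Gamma}
\end{equation}
We assume that $b_c$ reaches zero at a time $t_c$ and that the background is regular on $[0,t_c]$. We put $\tau=t_c-t$.

Relative perturbations of Eq.~(\ref{eq:TH}) are governed by the operator
\begin{equation}
\cL u=\partial_t(b_*^2\dot u)-3Mu/b_*~.
\end{equation}
Let $N$ solve $\cL N=0$ with $N(0)=1$ and $\dot N(0)=0$. It is an increasing function. Differentiating Eq.~(\ref{eq:TH}) with respect to $\Delta$ gives
\begin{equation}
\partial_\Delta\ln b_*=-\frac{N-1}{3(1+\Delta)}~,\qquad \partial_rR_*=b_*\omega~,\qquad \omega=1+\frac{k(N-1)}{3M}\ge1~.
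\label{eq:omega}
\end{equation}
Shells therefore do not cross, and the density of the model is $\rho_*=\rho_i/(b_*^3\omega)$.

The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ denote bounds with constants independent of $\eps$, $t$ and $r$. To treat all shells together, we continue $\lambda$ smoothly beyond $t_c$ so that it equals $1$ at late times. This has no effect before $t_c$. Every solution with $0\le\Delta\le f_0$ then reaches zero at a uniformly bounded time $T(\Delta)$, and we put $\sigma=T(\Delta)-t$.

\begin{lemma}
\label{lem:model}
For $0\le t<t_c$ one has $\tau\le\sigma\lesssim1$, $\sigma\gtrsim f_0-\Delta$, and
\begin{equation}
b_*\asymp\sigma^{2/3}~,\quad |\dot b_*|\lesssim\sigma^{-1/3}~,\quad N\asymp\sigma^{-1}~,\quad \dot N\lesssim\sigma^{-2}~,\quad \omega\asymp1+k/\sigma~.
\end{equation}
For $x\ge1$, $\sigma\asymp1$, and $b_*-a$, $\omega-1$ and their time derivatives are $O(x^{-3})$.
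\end{lemma}

\begin{proof}
Since $\ddot b_*\lesssim b_*$, the function $b_*$ is bounded. The derivative of $\dot b_*^2-2M/b_*+\lambda b_*^2$ is $\dot\lambda b_*^2$, so $\dot b_*^2=2M/b_*+O(1)$. Once $b_*$ is below a fixed small value it thus decreases to zero, with $b_*^3=\frac92M\sigma^2[1+O(\sigma^{2/3})]$. This gives the bounds on $b_*$ and $\dot b_*$.

The product $b_*N$ solves
\begin{equation}
\ddot\chi=(2M/b_*^3-\lambda)\chi=\left[\tfrac49\sigma^{-2}+O(\sigma^{-4/3})\right]\chi~.
\label{eq:chi}
\end{equation}
In the variable $\ln\sigma$, this is an exponentially small perturbation of an equation with constant coefficients. It has two solutions asymptotic, along with their derivatives, to $\sigma^{-1/3}$ and $\sigma^{4/3}$, uniformly in $\Delta$. The coefficients of $b_*N$ in this basis are bounded. The first is bounded below, as one sees by evaluating $b_*N\ge b_*\asymp\sigma^{2/3}$ at a fixed small $\sigma$. The bounds on $N$, $\dot N$ and $\omega$ follow.

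By Eq.~(\ref{eq:omega}), $b_*$ decreases with $\Delta$, so $\sigma\ge\tau$. The same equation gives $-\partial_\Delta b_*^{3/2}\gtrsim1$ wherever $b_*$ is small. Integrating from $\Delta$ to $f_0$ yields $\sigma\gtrsim f_0-\Delta$. For $x\ge1$ we have $\Delta=\Delta(1)x^{-3}$ with $\Delta(1)<f_0$, and the last claim is smooth dependence on $\Delta$.
\end{proof}

In particular, the central contrast $\delta_m=\rho_*(t,0)/\bar\rho-1$ satisfies $\delta_m\asymp\tau^{-2}$.

\begin{lemma}
\label{lem:green}
Let $u(0)=\dot u(0)=0$ and $|\cL u|\le\alpha\sigma^{-2/3}+\beta\sigma^{-8/3}+\gamma\sigma^{1/3}$, where $\alpha,\beta,\gamma\ge0$ are functions of $t$ and $\alpha,\beta$ are non-decreasing. Then
\begin{equation}
|u|+\sigma|\dot u|\lesssim\frac1\sigma\left(\alpha+\frac\beta\sigma+\int_0^t\gamma\,dt'\right)~.
\end{equation}
\end{lemma}

\begin{proof}
Variation of constants gives
\begin{equation}
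\partial_t(u/N)=(b_*N)^{-2}\int_0^tN\cL u\,dt'~.
\label{eq:green}
\end{equation}
By Lemma~\ref{lem:model}, the right-hand side is $O(\alpha+\beta\sigma^{-2}+\int_0^t\gamma)$. One more integration concludes.
\end{proof}

\section{Formalism}
\label{sec:F}

In coordinates comoving with the dust, the line element is
\begin{equation}
-dt^2+X^2dr^2+R^2d\Omega^2~.
\end{equation}
This is the geodesic slicing with zero shift used in Ref.~\cite{Rekier}. A prime on a field denotes $\partial_r$. We write $\partial_s=X^{-1}\partial_r$, $\partial_R=(R')^{-1}\partial_r$ and
\begin{equation}
U=\dot R~,\quad W=\partial_sR~,\quad A=\dot X/X~,\quad B=U/R~,\quad \Pi=\dot\phi~,\quad \Psi=\partial_s\phi~.
\end{equation}
The field has energy density $E_\phi=\frac12(\Pi^2+\Psi^2)+V$, radial pressure $P_\phi=E_\phi-2V$, momentum transfer $j=-\Pi\Psi$ and anisotropic pressure $\Psi^2$. The Misner--Sharp mass~\cite{MS} is $m=\frac12R(1+U^2-W^2)$. The Einstein equations and the conservation of dust give
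\begin{align}
\ddot R&=-m/R^2-4\pi RP_\phi~, & \dot W&=-4\pi R\Pi\Psi~,\label{eq:E1}\\
\ddot X/X&=2m/R^3-4\pi(\rho+\Pi^2-\Psi^2)~, & \partial_t(\rho XR^2)&=0~,\label{eq:E2}\\
\partial_sm&=4\pi R^2[(\rho+E_\phi)W-U\Pi\Psi]~.\label{eq:E3}
\end{align}
The expansion $\theta=A+2B$ obeys the Raychaudhuri equation
\begin{equation}
\dot\theta+\tfrac13\theta^2+\tfrac23(A-B)^2=-4\pi(\rho+2\Pi^2-2V)~.
\label{eq:Ray}
\end{equation}

As in Refs.~\cite{Rekier,RB}, the field and the expansion are initially unperturbed. At $t=0$,
\begin{equation}
R=r~,\quad A=B=1~,\quad\phi=\bar\phi~,\quad\Pi=\bP~,\quad\rho=\rho_i~,\quad W^2=W_i^2:=1-\tfrac{8\pi}{3}\bar\rho(0)\,r^2\Delta~.
\label{eq:data}
\end{equation}
These data solve the constraints, and $|W_i-1|\lesssim\min(r^2,\eps^2)$.

We now put the field equation in a form that contains no derivative of the dust density. Let $D_\pm=\partial_t\pm\partial_s$, $\phi_\pm=D_\pm\phi$ and $R_\pm=D_\pm R$. Since $[\partial_t,\partial_s]=-A\partial_s$, the operator $\Box_2=(D_\mp+A)D_\pm$ does not depend on the choice of sign, and
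\begin{equation}
(D_\mp+2A)(D_\pm-A)\phi_\pm=D_\pm\Box_2\phi-2(\ddot X/X)\phi_\pm~.
\label{eq:comm}
\end{equation}
The Klein--Gordon equation and the null components of the Einstein equations read
\begin{gather}
R\Box_2\phi=-R_+\phi_--R_-\phi_+-RV_\phi~,\label{eq:KG}\\
(D_\pm-A)R_\pm=-4\pi R(\rho+\phi_\pm^2)~,\qquad \Box_2R=-2m/R^2+4\pi R(\rho+2V)~.\label{eq:null}
\end{gather}
Define $Z_\pm=R(D_\pm-A)\phi_\pm+2R_\pm\phi_\pm$. Equation~(\ref{eq:comm}) gives
\begin{equation*}
(D_\mp+2A)Z_\pm=R_\mp(D_\pm-A)\phi_\pm+D_\pm(R\Box_2\phi)+R_\pm\Box_2\phi+2(\Box_2R-R\ddot X/X)\phi_\pm~.
\end{equation*}
When Eq.~(\ref{eq:KG}) is inserted in the second term, all second derivatives of $\phi$ cancel. With Eqs.~(\ref{eq:E2}) and~(\ref{eq:null}), we find
\begin{align}
(D_\mp+2A)Z_\pm=F_\pm:={}&4\pi R\rho\,(\phi_\mp+3\phi_\pm)-\frac{6m}{R^2}\phi_\pm-R_\pm V_\phi\nonumber\\
&+R\,(12\pi\phi_+\phi_-+8\pi V-V_{\phi\phi})\phi_\pm~.
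\label{eq:Z}
\end{align}
Using Eq.~(\ref{eq:KG}) to eliminate the time derivative from the definition of $Z_\pm$ gives a purely radial relation,
\begin{equation}
Z_\pm=2R(\pm\partial_s-A)\phi_\pm+2R_\pm\phi_\pm-R_+\phi_--R_-\phi_+-RV_\phi~.
\label{eq:radial}
\end{equation}
At the centre, $Z_\pm=\pm2\Pi$. In the background, $\bar Z_\pm(t,R)=\pm2\bP-R(2H\bP+\bar V_\phi)$.

We compare the solution with the background at equal $t$ and $R$, after a boost by the peculiar velocity of the dust:
\begin{equation}
v=U-HR~,\qquad y_\pm=e^{\mp v}\phi_\pm-\bP~,\qquad z_\pm=e^{\mp2v}Z_\pm-\bar Z_\pm(t,R)~.
\label{eq:boost}
\end{equation}
The boost removes the terms of first order in $v$. It also cancels the large coefficient $A$ in Eq.~(\ref{eq:Z}), which becomes
\begin{equation}
D_\mp z_\pm=e^{\mp2v}\left[F_\pm-2(H+\kappa\pm\dot v)Z_\pm\right]-D_\mp\bar Z_\pm~.
\label{eq:z}
\end{equation}
Here, by $X=R'/W$ and Eq.~(\ref{eq:E1}),
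\begin{align}
\kappa&:=A-H-\partial_sv=(1-W)\partial_Rv-\dot W/W~,\label{eq:kappa}\\
\dot v&=-(m-\tfrac12H^2R^3)/R^2-4\pi R(P_\phi-\bar P_\phi)-Hv~.\label{eq:vdot}
\end{align}

\section{Scalar field evolution}
\label{sec:SF}

Fix any $r_0>0$, possibly larger than the Hubble radius. We work in the region
\begin{equation}
\cD=\Big\{0\le t<t_c~,\ \ 0\le r\le r_0+2\int_t^{t_c}dt'/a\Big\}~.
\end{equation}
Let $\Phi(t)=\eps^2$ if $f''(0)<0$, and $\Phi(t)=\eps^2\tau^{-2/3}$ otherwise. Up to a constant, this bounds the depth of the Newtonian potential well. That a peaked dust cloud can stay Newtonian up to its central singularity was observed in Ref.~\cite{Nakao}.

\begin{theorem}
\label{thm:main}
There are constants $K$ and $\eps_0>0$, depending only on $V$, the background, $f$ and $r_0$, with the following property. For $\eps<\eps_0$, the data~(\ref{eq:data}) have a smooth development on $\cD\cap\{\tau\ge K\eps^2\}$, in which
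\begin{gather}
|R/R_*-1|+|\rho/\rho_*-1|\lesssim\eps^2/\tau~,\qquad|\phi-\bar\phi|\lesssim\eps^2~,\label{eq:T1}\\
|E_\phi-\bar E_\phi|+|\Pi-\bP|+|\Psi-\bP v|+v^2\lesssim\Phi~.\label{eq:T2}
\end{gather}
\end{theorem}

\begin{proof}
Put $b=R/r$, $u=b/b_*-1$, $\xi=R'/R_*'-1$ and
\begin{equation}
\cE(t)=\sup_{r,\pm}\left(|z_\pm|+|y_\pm|+R|\partial_Ry_\pm|+v^2+R|v|+(R\partial_Rv)^2\right)~,\qquad J(t)=\eps^2+\int_0^t\cE\,dt'~.
\end{equation}
Consider an interval starting at $t=0$ on which the solution is smooth and
\begin{equation}
\cE~,\ J/\tau~,\ |u|~,\ |\xi|\ \le\ \eta~,
\label{eq:boot}
\end{equation}
where $\eta$ is a small constant. We improve these bounds in five steps, with constants that do not depend on $\eta$.

\emph{1. Sources of the metric.} By~(\ref{eq:boot}), $R$ is bounded and $R'>0$. Equation~(\ref{eq:boost}) shows that $\Pi-\bP$, $\Psi-\bP v$, $\Psi^2$, $R\Psi$, $U\Psi$, $R\partial_R\Pi$ and $R\Psi\partial_R\Psi$ are all $O(\cE)$. Hence $|\dot W|\lesssim\cE$ and
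\begin{equation}
|\phi-\bar\phi|+|W-1|\lesssim J~.
\end{equation}
Integrating Eq.~(\ref{eq:E3}) gives $m=\tilde Mr^3+m_\phi$, with
\begin{equation*}
\tilde M=\frac{4\pi}{r^3}\int_0^r\rho_i\frac{W}{W_i}r^2dr~,\qquad m_\phi=4\pi\int_0^R\Big(E_\phi-\frac{U\Pi\Psi}{W}\Big)R^2dR~.
\end{equation*}
With $\tilde\lambda=m_\phi/R^3+4\pi P_\phi$, the first of Eqs.~(\ref{eq:E1}) becomes
\begin{equation}
\ddot b=-\tilde M/b^2-\tilde\lambda b~.
\label{eq:b}
\end{equation}
The two integrals and their radial derivatives give
\begin{equation}
|\tilde M-M|+|r\tilde M'+k|\lesssim J~,\qquad|\tilde\lambda-\lambda|+R|\partial_R\tilde\lambda|\lesssim\cE+J~.
\label{eq:coef}
\end{equation}

\emph{2. Motion of the shells.} Equations~(\ref{eq:TH}) and~(\ref{eq:b}) give
\begin{equation}
\cL u=b_*^2(1+u)\left[\frac{M}{b_*^3}-\frac{\tilde M}{b^3}+\lambda-\tilde\lambda\right]-\frac{3Mu}{b_*}=O\big((J+u^2)\sigma^{-2/3}+\sigma^{4/3}\cE\big)~.
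\label{eq:u}
\end{equation}
As long as $|u|\le K_1J/\sigma$, Lemma~\ref{lem:green} yields $|u|+\sigma|\dot u|\lesssim(1+K_1^2\eta)J/\sigma$. For $K_1$ large and $\eta\le K_1^{-2}$ this improves the assumption. By continuity, $|u|+\sigma|\dot u|\lesssim J/\sigma$.

Next, $Y=rb'$ satisfies
\begin{equation*}
\ddot Y=(2\tilde M/b^3-\tilde\lambda)Y-r\tilde M'/b^2-(b+Y)R\partial_R\tilde\lambda~,
\end{equation*}
while $Y_*=b_*(\omega-1)$ satisfies $\ddot Y_*=(2M/b_*^3-\lambda)Y_*+k/b_*^2$. The function $\zeta=(Y-Y_*)/b_*$ has zero initial data, and subtraction gives
\begin{equation*}
|\cL\zeta|\lesssim J\sigma^{-2/3}+J\sigma^{-5/3}(k/\sigma+|\zeta|)+\sigma^{4/3}(\cE+J)(1+k/\sigma+|\zeta|)~.
\end{equation*}
As long as $|\zeta|\le K_1(1+k/\sigma)J/\sigma$, Lemma~\ref{lem:green} applies with $\alpha\asymp J$, $\beta\asymp kJ+K_1J^2$ and $\gamma\asymp\cE$. The same continuity argument gives $|\zeta|+\sigma|\dot\zeta|\lesssim\omega J/\sigma$. Now $\xi=(u+\zeta)/\omega$, $|\dot\omega|\lesssim\omega/\sigma$ and $\rho/\rho_*=W/[W_i(1+u)^2(1+\xi)]$. Therefore
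\begin{equation}
|u|+|\xi|+\sigma|\dot u|+\sigma|\dot\xi|+|\rho/\rho_*-1|\lesssim J/\sigma~.
\label{eq:geom}
\end{equation}
In particular $X$ is close to $a$ on the outer boundary of $\cD$. This boundary is spacelike, and past-directed light rays stay in $\cD$.

\emph{3. The force along light rays.} Let $g=\min(r,\eps)^3/R^2$, and note that $\partial_RU=\partial_t\ln R'$. For $x\le1$, Lemma~\ref{lem:model} and Eqs.~(\ref{eq:E1}) and~(\ref{eq:geom}) give
\begin{equation}
g\asymp r\sigma^{-4/3}~,\quad|v|\lesssim r\sigma^{-1/3}~,\quad|\partial_Rv|\lesssim\sigma^{-1}~,\quad|W-1|+|\dot W|\lesssim r~,\quad|m|+R^3\rho\lesssim r^3~.
\label{eq:inner}
\end{equation}
For $x\ge1$ they give $g\asymp rx^{-3}$ and
\begin{equation}
|v|/R+|\partial_Rv|+|\rho-\bar\rho|\lesssim x^{-3}+J~,\qquad|m/R^3-\tfrac12H^2|\lesssim x^{-3}+\cE+J~.
\label{eq:outer}
\end{equation}
With Eqs.~(\ref{eq:kappa}) and~(\ref{eq:vdot}), we obtain in both regions
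\begin{gather}
|v|+|\dot v|+|\kappa|+R|\rho-\bar\rho|+|m-\tfrac12H^2R^3|/R^2\lesssim g+\cE+J~,\label{eq:force}\\
v^2+R|v|+(R\partial_Rv)^2\lesssim\Phi+J~.\label{eq:vel}
\end{gather}
When $f''(0)<0$, the last bound uses $\sigma\gtrsim f_0-\Delta\gtrsim x^2$ for $x\le1$.

Along a radial light ray, $dR/dt=HR+v\pm W$. Below a fixed small radius, $R$ is thus monotonic with $|dR/dt|\ge1/2$. Above that radius, $g\lesssim\eps^3$. At all times up to $t$ we have $g\lesssim\min(R\,\tau(t)^{-2},\eps^3R^{-2})$, and the integral of this function over $R$ is $O(\eps^2\tau^{-2/3})$. If $f''(0)<0$, then $R\gtrsim\eps x^{7/3}$ for $x\le1$. In that case $g\lesssim\eps\min[(R/\eps)^{-5/7},(R/\eps)^{-2}]$, whose integral is $O(\eps^2)$. On any ray ending no later than $t$, we conclude that
\begin{equation}
\int g\,dt'\lesssim\Phi(t)~.
\label{eq:ray}
\end{equation}

\emph{4. The field.} The right-hand side of Eq.~(\ref{eq:z}) vanishes for the background. It is affine in $R\rho$, $m/R^2$, $\kappa$ and $\dot v$, with bounded coefficients. Its other arguments differ from their background values by $O(|v|+\cE+J)$. Equation~(\ref{eq:force}) then gives
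\begin{equation}
|D_\mp z_\pm|\lesssim g+\cE+J~.
\label{eq:Dz}
\end{equation}
Initially $z_\pm=\pm2\bP(W_i-1)=O(\eps^2)$, and at the centre $z_-=-z_+$. A past-directed ray reaches $t=0$ after at most one passage through the centre. Hence $|z_\pm|\lesssim\Phi+J$.

To recover $y_\pm$, insert Eq.~(\ref{eq:boost}) in Eq.~(\ref{eq:radial}) and multiply by $e^{\mp v}$. By Eq.~(\ref{eq:vel}), $R_\pm=e^{\pm v}(HR\pm1)+O(\Phi+J)$, so that
\begin{align*}
e^{\pm v}\bar Z_\pm={}&\pm2R\partial_sy_\pm+2\left[e^{\pm v}(HR\pm1)-R(H+\kappa)\right](\bP+y_\pm)\\
&-e^{\mp v}\left[HR(2\bP+y_++y_-)+y_--y_++R\bar V_\phi\right]+O(\Phi+J)~.
\end{align*}
The terms $\pm2e^{\pm v}\bP$ cancel exactly. Write $|y|=|y_+|+|y_-|$. Since $Rv=O(\Phi+J)$ and $R\kappa=O(\Phi+J+R|y|)$, what remains is
\begin{equation}
\pm2R\partial_Ry_\pm\pm2y_\pm+y_+-y_-=O\big(\Phi+J+(R+\sqrt\eta)|y|\big)~.
\label{eq:y}
\end{equation}
The difference and the sum of the left-hand sides are $2\partial_R[R(y_++y_-)]$ and $2R^{-1}\partial_R[R^2(y_+-y_-)]$. Integrating from the centre, the supremum $\hat y(R)$ of $|y|$ over $[0,R]$ satisfies
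\begin{equation*}
\hat y\lesssim\Phi+J+\sqrt\eta\,\hat y+\int_0^R\hat y\,dR~.
\end{equation*}
For small $\eta$, Gr\"onwall's lemma gives $|y|\lesssim\Phi+J$. Equation~(\ref{eq:y}) gives the same bound for $R\partial_Ry_\pm$.

\emph{5. Conclusion.} We have shown that $\dot J=\cE\lesssim\Phi+J$. Since $\int_0^{t_c}\Phi\,dt\lesssim\eps^2$, Gr\"onwall's lemma gives
\begin{equation}
J\lesssim\eps^2~,\qquad\cE\lesssim\Phi~.
\end{equation}
For $\tau\ge K\eps^2$ and $K\ge1$, it follows that $\cE\lesssim\eps^{2/3}$ and that $J/\tau$, $|u|$ and $|\xi|$ are $O(1/K)$. With $K$ large and $\eps$ small, (\ref{eq:boot}) holds with $\eta/2$ in place of $\eta$. The appendix shows that a solution obeying these bounds can be continued smoothly. It therefore exists up to $\tau=K\eps^2$. Equations~(\ref{eq:T1}) and~(\ref{eq:T2}) follow from step 1 and Eq.~(\ref{eq:geom}).
\end{proof}

\section{Comparison with the top-hat}
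\label{sec:C}

Let $\delta_\phi=E_\phi/\bar E_\phi-1$. Since $\delta_m\asymp\tau^{-2}$, Theorem~\ref{thm:main} states that
\begin{equation}
|\rho/\rho_*-1|\lesssim\eps^2\delta_m^{1/2}~,\qquad|\delta_\phi|\lesssim\eps^2\delta_m^{1/3}~,
\label{eq:laws}
\end{equation}
until $\delta_m$ reaches a fixed multiple of $\eps^{-4}$. Throughout this range $|\delta_\phi|\lesssim\eps^{2/3}$. For a peaked profile, with $f''(0)<0$, one has $|\delta_\phi|\lesssim\eps^2$.

The mechanism proposed in Ref.~\cite{Rekier} can be read off Eq.~(\ref{eq:T2}). The momentum transfer is
\begin{equation}
j=-\bP^2v+O(\Phi)~.
\end{equation}
The field stays at rest in the Hubble flow while the dust falls through it, so an observer moving with the dust sees an outward flux. For fixed $t<t_c$ and $0<x\le x_0$, we have $v/R\to h-H$ and $\Phi/R\to0$ as $\eps\to0$. The flux into a comoving sphere, per unit volume, is then
\begin{equation}
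-3j/R\longrightarrow-3(H-h)\bP^2=\Gamma~.
\end{equation}
The source~(\ref{eq:Gamma}) is thus the limit of a local flux in solutions of General Relativity.

The theorem also locates the end of the collapse.

\begin{proposition}
The central world line is regular at least until $t_c-K\eps^2$. If $V$ is bounded above, $K$ is large and $\eps$ is small, it cannot be continued in a smooth solution beyond the proper time $t_c+3K\eps^2$.
\end{proposition}

\begin{proof}
The first claim is part of Theorem~\ref{thm:main}. At the centre, $\theta=3h+3\dot u/(1+u)$. We have $3h\tau\to-2$ as $\tau\to0$, so Eq.~(\ref{eq:geom}) gives $\theta\le-1/(K\eps^2)$ at $\tau=K\eps^2$. From then on, Eq.~(\ref{eq:Ray}) gives $\dot\theta\le-\theta^2/3+8\pi\sup V\le-\theta^2/4$. Hence $\theta$ cannot stay finite for a further time $4K\eps^2$.
\end{proof}

For bounded potentials, such as the pseudo-Nambu--Goldstone one, the top-hat collapse time is therefore exact up to $O(\eps^2)$. Boundedness is used nowhere else, and all our other results include the Ratra--Peebles potential.

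\section{Beyond the top-hat model}
\label{sec:B}

We now compute the leading corrections. The peculiar flow of the model has the velocity potential $-\eps^2S$, where
\begin{equation}
S(t,x)=\int_x^\infty x'\,(Hb_*-\dot b_*)\,b_*\omega\;dx'~.
\end{equation}
The integrand is $O(x'^{-2})$ at infinity. It is positive for $t>0$, because $\partial_t(\dot ab_*-a\dot b_*)=ab_*(M/b_*^3-4\pi\bar\rho/3)>0$. In particular $h<H$. In the core,
\begin{equation}
S(t,x)=S(t,0)-\tfrac12(H-h)b_c^2x^2~.
\label{eq:S}
\end{equation}
The following formula was obtained by formal expansion in Ref.~\cite{MSS}.

\begin{lemma}
\label{lem:MSS}
For each $t<t_c$, the function $\varphi_\eps=\eps^{-2}(\phi-\bar\phi)$ tends to $\bP S$ as $\eps\to0$, uniformly in $x\le1$.
\end{lemma}

\begin{proof}
We first show that $\varphi_\eps\to0$ at fixed $r>0$. Restrict to a compact time interval in $[0,t_c)$ and let $d_\eps=\eps^{-2}\ln(\rho/\bar\rho)$, so that $\theta=3H-\eps^2\dot d_\eps$. For $r\ge\eps^{1/3}$ we have $x^{-3}\le\eps^2$. There, Theorem~\ref{thm:main} and Eq.~(\ref{eq:outer}) bound $\varphi_\eps$, $\dot\varphi_\eps$, $\varphi_\eps'$, $d_\eps$, $\dot d_\eps$ and $\eps^{-2}(A-B)$ uniformly, and $X$ and $b$ tend uniformly to $a$.

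Take a weak-$*$ limit $(\varphi,d)$ along a subsequence. The Klein--Gordon equation in divergence form and Eq.~(\ref{eq:Ray}) give, for $r>0$,
\begin{equation*}
\ddot\varphi+3H\dot\varphi-a^{-2}\nabla^2\varphi+\bar V_{\phi\phi}\varphi=\bP\dot d~,\qquad
\ddot d+2H\dot d=4\pi(\bar\rho d+4\bP\dot\varphi-2\bar V_\phi\varphi)~,
\end{equation*}
in the sense of distributions and with zero initial data. The gradient of $\varphi$ is bounded up to $r=0$. Cutting a test function off in a ball of radius $r_1$ thus produces an error $O(r_1^2)$, and the equations hold across the origin. Their coefficients depend on $t$ only. After mollifying in space, the energy estimate on backward light cones gives $\varphi=d=0$. By equicontinuity, $\varphi_\eps\to0$ pointwise for $r>0$.

Now integrate $\phi'=X\Psi$ from $r=\eps x$ to a fixed small $r_1$. By Eqs.~(\ref{eq:T2}) and~(\ref{eq:geom}), $X\Psi=\bP\,r(\dot b_*-Hb_*)b_*\omega+O(\eps^2)$. Hence
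\begin{equation*}
\varphi_\eps|_{r=\eps x}=\varphi_\eps|_{r=r_1}+\bP\,[S(t,x)-S(t,r_1/\eps)]+O(r_1)~.
\end{equation*}
Let $\eps\to0$ and then $r_1\to0$.
\end{proof}

The response of matter to this perturbation is expressed by
\begin{gather}
Q(t)=b_c^2N_c\int_t^{t_c}\frac{dt'}{b_c^2N_c^2}~,\qquad\cG=8\pi\left[(3H\bP^2-\bP\dot{\bP})Q-2\bP^2\dot Q\right]~,\\
C_0=\int_0^{t_c}S(t,0)\,\cG\,dt~,\qquad C_2=\frac12\int_0^{t_c}(H-h)b_c^2\,\cG\,dt~.
\end{gather}
These quantities involve only the ordinary differential equations of section~\ref{sec:TH}. Below, $w$ is the background equation of state parameter of the field, and $o(1)$ refers to the limit $\eps\to0$, $\tau\to0$ with $\tau\ge K\eps^2$.

\begin{theorem}
\label{thm:sharp}
Uniformly in the core $0\le x\le x_0$,
\begin{equation}
\frac{\rho}{\rho_*}-1=\eps^2N_c(t)\left[C_0-C_2x^2+o(1)+O(\eps^2/\tau)\right]~.
\label{eq:rho}
\end{equation}
If in addition $\eps^2/\tau\to0$, then
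\begin{equation}
\delta_\phi(t,0)=\frac{\eps^2}{b_c(t)}\left[\frac32\big(1+w(t_c)\big)M_cx_0^2+o(1)\right]~.
\label{eq:dphi}
\end{equation}
\end{theorem}

\begin{proof}
In the core, put $\ell=(\rho_i/\rho)^{1/3}$. Equation~(\ref{eq:Ray}) becomes
\begin{equation*}
\ddot\ell=-M_c/\ell^2-\left[\tfrac{8\pi}{3}(\Pi^2-V)+\tfrac29(A-B)^2\right]\ell~.
\end{equation*}
The function $q=\ell/b_c-1$ has zero initial data and is $O(\eps^2/\tau)$. Since $\omega=1$ in the core, Eq.~(\ref{eq:geom}) gives $|A-B|\lesssim\eps^2\tau^{-2}$. As in Eq.~(\ref{eq:u}), we find
\begin{equation*}
\cL q=-\tfrac{8\pi}{3}\eps^2b_c^2\,(2\bP\dot\varphi_\eps-\bar V_\phi\varphi_\eps)+O(\eps^4\tau^{-8/3})~.
\end{equation*}
By Lemma~\ref{lem:green}, the remainder contributes $O(\eps^4\tau^{-2})$ to $q$.

Let $Q_t(t')$ be defined like $Q(t')$, with the upper limit $t_c$ replaced by $t$. We solve for $q$ with Eq.~(\ref{eq:green}) and integrate by parts. There is no boundary term, as $\varphi_\eps(0)=Q_t(t)=0$. Using $\bar V_\phi=-\dot{\bP}-3H\bP$ and $\rho/\rho_*=(1+q)^{-3}$, we get
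\begin{equation*}
\frac{\rho}{\rho_*}-1=8\pi\eps^2N_c(t)\int_0^t\varphi_\eps\left[(3H\bP-\dot{\bP})Q_t-2\bP\,\partial_{t'}Q_t\right]dt'+O(\eps^4\tau^{-2})~.
\end{equation*}
The functions $\varphi_\eps$, $Q_t$ and $\partial_{t'}Q_t$ are uniformly bounded, by Theorem~\ref{thm:main} and Lemma~\ref{lem:model}. Dominated convergence, Lemma~\ref{lem:MSS} and Eq.~(\ref{eq:S}) give Eq.~(\ref{eq:rho}).

For Eq.~(\ref{eq:dphi}), we integrate Eq.~(\ref{eq:z}) along the ingoing ray that ends at $(t,0)$, where $z_+=2(\Pi-\bP)$. By Eq.~(\ref{eq:Dz}), the initial value and the part $x\ge1$ contribute $O(\eps^2)$. The part $x\le1$ lasts a time $O(\eps)$. On it, $dR/dt=-1+o(1)$, $\phi_\pm=\bP(t_c)+o(1)$ and $Z_+=2\bP(t_c)+o(1)$. With $m_*=Mr^3$, Eqs.~(\ref{eq:Z}), (\ref{eq:kappa}), (\ref{eq:vdot}) and~(\ref{eq:inner}) give
\begin{equation*}
D_-z_+=\bP(t_c)\left(16\pi R\rho-2m_*/R^2\right)+o(1)\,g+O(r/\sigma+\Phi)~.
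\end{equation*}
Since $r/\sigma\lesssim\eps^{1/4}g^{3/4}$, H\"older's inequality and Eq.~(\ref{eq:ray}) bound the integral of the last term by $O(\eps^2\tau^{-1/2})$. Along the ray, $4\pi R^2\rho\,dt=|dm_*|/W_i$, and an integration by parts gives $\int m_*R^{-2}dR=\int dm_*/R+O(\eps^2)$. Therefore
\begin{equation*}
(\Pi-\bP)(t,0)=\bP(t_c)\,I+o(\eps^2\tau^{-2/3})~,\qquad I=\int_{x\le1}\frac{dm_*}{R}=4\pi\eps^2\int_0^1\frac{\rho_i\,x\,dx}{b}~,
\end{equation*}
with $b$ evaluated on the ray.

The ratio $b_c(t)/b$ is bounded. For $x>x_0$ it tends to zero, because $\sigma\gtrsim f_0-\Delta>0$. For $x\le x_0$ it tends to one. Indeed $u\to0$, and the time $\delta t$ needed to cross the core satisfies $\delta t\lesssim\eps(\tau+\delta t)^{2/3}$, so that $\delta t/\tau\to0$. Hence $\eps^{-2}b_c(t)I\to\frac32M_cx_0^2$. Finally, at the centre $E_\phi-\bar E_\phi=\bP(\Pi-\bP)+O(\Phi^2+\eps^2)$, and $\bP^2=(1+w)\bar E_\phi$.
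\end{proof}

Equation~(\ref{eq:dphi}) is the gravitational blue-shift of the kinetic energy of the field at the centre of a uniform ball. The constants $C_0$ and $C_2$ vanish for a cosmological constant, as they must. They are positive for a large class of dynamical models.

\begin{proposition}
\label{prop:sign}
Suppose that on $[0,t_c]$ the function $\bP^2/a^3$ is non-increasing and not identically zero, and that $3\bar\rho\ge5(1+2w)\bar E_\phi$. Then $C_0>0$ and $C_2>0$. This applies to every expanding background with $-1<w\le-1/2$ and $\dot w\le0$.
\end{proposition}

\begin{proof}
The positive function $\chi=Q/b_c$ solves Eq.~(\ref{eq:chi}), and $\chi$ and $\dot\chi$ vanish at $t_c$. Let $\psi=a^{-1/4}$. The Friedmann equations and $M_c/b_c^3\ge4\pi\bar\rho/3$ give
\begin{equation*}
\frac{\ddot\chi}{\chi}-\frac{\ddot\psi}{\psi}\ge\frac\pi4\left(6\bar\rho+10\bar V-15\bP^2\right)=\frac\pi2\left[3\bar\rho-5(1+2w)\bar E_\phi\right]\ge0~.
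\end{equation*}
The Wronskian $\dot\chi\psi-\chi\dot\psi$ is thus non-decreasing and vanishes at $t_c$, so $\dot\chi/\chi\le-H/4$. Since $h<H$, it follows that $\dot Q/Q<3H/4$ for $0<t<t_c$. Therefore
\begin{equation*}
\cG=8\pi Q\left[-\tfrac12a^3\partial_t(\bP^2/a^3)+2\bP^2\big(\tfrac34H-\dot Q/Q\big)\right]
\end{equation*}
is non-negative and not identically zero. The weights $S(t,0)$ and $H-h$ are positive.
\end{proof}

Consider a smoothed step in such a background, with $w(t_c)\ne-1$. Since $N_c\asymp\delta_m^{1/2}$ and $1/b_c\asymp\delta_m^{1/3}$, Theorem~\ref{thm:sharp} shows that both bounds~(\ref{eq:laws}) are attained.

Their range is optimal as well. Take $\tau=K'\eps^2$ with $K'$ large and fixed, so that $\eps^2N_c\asymp1/K'$. By Eq.~(\ref{eq:rho}), the central value of $\rho/\rho_*$ then stays above a constant larger than one as $\eps\to0$. The same holds for the ratio of the central density to the density at the edge of the core. At $\delta_m\asymp\eps^{-4}$, the relativistic solution no longer converges to the top-hat and its core is no longer uniform. No other choice of $\Gamma$ can repair this, since every top-hat model has a uniform core.

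\section{Conclusion and Perspectives}
\label{sec:End}

We have derived the top-hat model without clustering, together with its energy loss term, from the Einstein equations with dust and a quintessence field. The relative error grows as $\eps^2\delta_m^{1/2}$ and the quintessence contrast as $\eps^2\delta_m^{1/3}$. The model thus fails at $\delta_m\sim\eps^{-4}$, before the field has clustered. The cause is the small field perturbation accumulated over a Hubble time, which the collapse amplifies. For the models of Proposition~\ref{prop:sign}, it makes the centre collapse ahead of the edge of the core.

The results are asymptotic in $\eps$ for a fixed potential, background and profile, and we have not evaluated the constants in the error bounds. They assume spherical symmetry, pressure-less matter and a monotonic profile of compact support. They do not describe virialisation, nor the evolution after $t_c-K\eps^2$. Equations~(\ref{eq:rho}) and~(\ref{eq:dphi}) have no free parameter and could serve as tests for relativistic codes. It would be interesting to extend the analysis to compensated profiles and to fields coupled to matter.

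\appendix*
\section{Continuation of the solution}

Smooth Einstein--dust data satisfying the constraints have a unique smooth local development, with the usual domain of dependence~\cite{FB}. The proof applies the derivative along the flow to the wave-gauge equations for the metric, which produces a Leray hyperbolic system. The field $\phi$ obeys a wave equation with the same principal part, and enters the metric equations through $\phi$ and $\partial\phi$ only. It is therefore included by giving it the same Leray indices as a metric component.

Fix $\eps$, and suppose that the solution is smooth and obeys~(\ref{eq:boot}) for $t<t_1$, with $t_1<t_c$. We show that it extends smoothly to $t=t_1$. Continue all functions to $r<0$ by parity, with $R$, $U$ and $\Psi$ odd. Then $Z_-(t,r)=-Z_+(t,-r)$. The proof of Theorem~\ref{thm:main} bounds $Z_+$, $\phi_\pm$, $m/r^3$, $1/b$, $1/X$ and $\mathbf{p}=(b,\dot b,X,\dot X,W,\phi)$. By Eqs.~(\ref{eq:E1}), (\ref{eq:E2}) and~(\ref{eq:Z}), $\dot{\mathbf p}$ and $F_+$ are smooth functions of $r$, $\mathbf p$, $\phi_\pm$ and $m/r^3$.

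Equation~(\ref{eq:radial}) is equivalent to
\begin{align*}
(R\Pi)'&=X\left[\tfrac14(Z_+-Z_-)+R(A-B)\Psi\right]~,\\
(R^2\Psi)'&=XR\left[\tfrac14(Z_++Z_-)+RA\Pi+\tfrac12RV_\phi\right]~.
\end{align*}
These relations and Eq.~(\ref{eq:E3}) express $b\Pi$, $b^2\Psi$ and $m/r^3$ as averages of the form $\int_0^1\nu^lF(\nu r)d\nu$, with $l=0,1,2$ respectively. Such averages are bounded on every $C^n$. In the first two, $\Pi$ and $\Psi$ occur multiplied by $r$, and the average then gains one derivative:
\begin{equation*}
\partial_r\int_0^1\nu^l\,\nu r\,F(\nu r)\,d\nu=F(r)-(l+1)\int_0^1\nu^{l+1}F(\nu r)\,d\nu~.
\end{equation*}
Assume that the radial derivatives of order less than $n$ are bounded. It follows that
\begin{equation*}
\|\phi_\pm\|_{C^n}+\|m/r^3\|_{C^n}\le c_n\left(1+\|\mathbf p\|_{C^n}+\|Z_+\|_{C^n}\right)~.
\end{equation*}
Apply $\partial_r^n$ to the equations for $\mathbf p$, and $\partial_s^n$ to Eq.~(\ref{eq:Z}), using $[D_-,\partial_s]=-A\partial_s$. The resulting equations are linear in the derivatives of order $n$, with bounded coefficients. Gr\"onwall's lemma bounds these derivatives up to $t_1$.

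By induction, all radial derivatives are bounded, and the equations then bound the time derivatives. The solution is smooth up to $t_1$, and the parity conditions give regularity at the centre. Since the outer boundary of $\cD$ is spacelike, the local theorem continues the solution beyond $t_1$.

\end{document}
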